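\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Dm}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Completeness of the binary Darboux construction of self-scattering density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary Darboux transformations produce solutions of $i\dot\rho=[H,f(\rho)]$ that scatter between two linear evolutions. We prove the converse. If $e^{iaHt}\rho(t)e^{-iaHt}$ has a limit at one end of the time axis, then $\rho$ is obtained from a linearly evolving state by finitely many such transformations. It is given by one closed formula and converges exponentially at both ends. The result holds for every finite-level system, with arbitrary degeneracies, and, for power nonlinearities, for all finite-energy states of the full harmonic oscillator. We determine which incoming states can scatter and find the scattering matrices of the associated time-dependent Hamiltonians. An example couples all levels of the oscillator.
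\end{abstract}

\maketitle

The Darboux method, familiar from supersymmetric quantum mechanics, uses one solution of a linear problem to build a new solvable problem \cite{MS}. A version for density matrices works as follows \cite{LC,CDSW}. One takes a solution of the nonlinear von Neumann equation (vNE) $i\dot\rho=[H,\rho^2]$ that happens to evolve linearly, with Hamiltonian $aH$, and applies a binary Darboux transformation (BDT). For a well-chosen seed the result is a {\it self-scattering\/} (SS) solution: $e^{iaHt}\rho(t)e^{-iaHt}$ has different limits as $t\to\pm\infty$. Czachor, Doebner, Syty, and Wasylka \cite{CDSW} observed that it also solves the linear vNE with the time-dependent Hamiltonian $H\rho+\rho H$. They obtained in this way a pulse acting on three equally spaced levels of a harmonic oscillator (HO).

The construction was later extended to
\begin{equation}
i\dot\rho=[H,f(\rho)]\label{vne}
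\end{equation}
with general $f$ \cite{ULCK}. That work includes an infinite-dimensional solution, which, however, is not a positive operator. Kuna \cite{Kuna} removed the equal spacing and left open how large the resulting set of solutions is. Related results exist for finite-dimensional tops. Particular heteroclinic orbits were built in \cite{FM}. Izosimov \cite{Iz} tied the stability of equilibria to the reality of singular points of the spectral curve, and described isospectral sets of matrix polynomials with nodal curves and a leading coefficient with simple spectrum. The use of complex double points to generate homoclinic orbits is also familiar from the sine-Gordon equation \cite{EFM}. To our knowledge, none of this work decides whether there are SS solutions that BDT cannot reach.

In this Letter we show that, for a broad class of systems, there are none. No genericity, nondegeneracy, or rate of convergence is assumed, and the Hilbert space may be infinite dimensional. The idea is to run BDT backwards. We attach to a scattering solution a family of projectors depending on the spectral parameter, prove that they have only finitely many poles, and remove the poles one at a time.

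Let $H\ge0$ be self-adjoint on $\Hs$, with compact resolvent and domain $\Dm$ (given the graph norm). Let $f$ be real and continuous on $[0,1]$, with $f(0)=0$. A solution of (\ref{vne}) is a norm-continuous family of density matrices, $t\in\mathbb R$, satisfying (\ref{vne}) between vectors of $\Dm$. Its diagonal in any eigenbasis of $H$ is constant, and so is $\Tr H\rho$. Fix $a\in\mathbb R$ and put $g(x)=f(x)-ax$. Then $\sigma(t)=e^{iaHt}\rho(t)e^{-iaHt}$ obeys
\begin{equation}
i\dot\sigma=[H,F],\qquad F=g(\sigma).\label{rot}
\end{equation}
We call a density matrix $\sigma$ {\it admissible\/} in either of two cases:

(a) $\sigma$ has finite rank;

(b) $\Tr H\sigma<\infty$, distinct eigenvalues of $H$ differ by at least some $\delta>0$, and $g$ is injective on some interval $[0,\eta]$, $\eta>0$.

\noindent Case (a) contains all finite-level systems. Case (b) contains all finite-energy states of an isotropic HO in any dimension, for $f(x)=x^\beta$, $0<\beta\ne1$, and every $a$.

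An {\it equilibrium\/} is a density matrix $\sigma_*$ for which $F_*=g(\sigma_*)$ commutes with $H$. Its {\it blocks\/} are the eigenspaces $V_j$ of $F_*$. We denote their projectors by $P_j$ and the distinct eigenvalues by $g_j$, reserving $j=0$ for the possibly trivial kernel. The blocks reduce $H$ and $\sigma_*$, and $d_j=\dim V_j<\infty$ for $j\ne0$. The main result is the following.

\medskip
(I) {\it For a solution of (\ref{rot}) with admissible $\sigma(0)$ the following are equivalent.

(i) $\sigma(t)$ has a norm limit as $t\to-\infty$, or as $t\to+\infty$.

(ii) For some admissible equilibrium $\sigma_*$, the operators $H-k\sigma(0)$ and $H-k\sigma_*$ have the same eigenvalues, with algebraic multiplicities, for all $k\in\C$.

(iii) $\sigma(t)$ is obtained from an equilibrium by $m<\infty$ BDTs with parameters in the lower half-plane.

(iv) There are an equilibrium $\sigma_*$, commuting $m\times m$ matrices $A$, $Z$ with the spectrum of $A$ in the open lower half-plane, and a linear map $\Phi_0:\C^m\to\Dm$ annihilating no eigenvector of $A$, such that
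\begin{gather}
H\Phi_0-\sigma_*\Phi_0A=\Phi_0Z,\label{data}\\
\sigma(t)=\sigma_*-i\big[H,\Phi(A^\dagger XA)^{-1}\Phi^\dagger\big],\label{main}
\end{gather}
where $\Phi=\Phi(t)$ and $X=X(t)>0$ are defined by
\begin{equation}
\Phi=\sum_jP_j\Phi_0e^{-ig_jAt},\qquad i(XA-A^\dagger X)=\Phi^\dagger\Phi.\label{PhiX}
\end{equation}

In this case both limits $\sigma_\pm=\sigma(\pm\infty)$ exist, they are approached exponentially in trace norm, and $g(\sigma_+)=g(\sigma_-)$.}
\medskip

Constant solutions correspond to $m=0$. The essential implication is (ii)$\Rightarrow$(iii), and we prove it last.

We begin with the Lax pair of \cite{ULCK}, written in the inverse spectral parameter,
\begin{equation}
L(t,k)=H-k\sigma(t),\qquad i\dot U(t,k)=kF(t)U(t,k),\qquad U(0,k)=1.
\end{equation}
Both $U$ and $U^{-1}$ are bounded and entire in $k$. For $k\neq0$ and real $w<-|k|$ put $R=(L-w)^{-1}$. The operators $R$ and $R^\dagger$ are isomorphisms $\Hs\to\Dm$, continuous in $t$, and $R(t)-R(s)=kR(t)[\sigma(t)-\sigma(s)]R(s)$. Hence (\ref{rot}) is equivalent to $i\dot R=kR[H,F]R=kR[L,F]R=k[F,R]$, that is, to
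\begin{equation}
L(t,k)=U(t,k)L(0,k)U(t,k)^{-1}.\label{lax}
\end{equation}
By the min-max principle, the $n$th lowest eigenvalue of $L$, divided by $-k$, tends to the $n$th largest eigenvalue of $\sigma$ as $k\to+\infty$. Density matrices with isospectral pencils $L$ therefore have the same nonzero eigenvalues. In particular, admissibility is conserved.

This gives (i)$\Rightarrow$(ii). A limit $\sigma_*$ is positive and has the same diagonal as $\sigma(0)$. It is an equilibrium, since the matrix elements of $\dot\sigma$ converge and can only converge to zero. The compact operators $R(t)$ are mutually similar and converge in norm to the resolvent of $L_*(k)=H-k\sigma_*$. The ranks of their Riesz projectors pass to the limit, so the pencils are isospectral and $\sigma_*$ is admissible.

Next we recall the BDT \cite{LC,ULCK}. Take $\mu\notin\mathbb R$ and an eigenvector $\varphi$ of $L(0,\mu)$. Let $P=P(t)$ project orthogonally on $U(t,\mu)\varphi$, put $P^\perp=1-P$, and define
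\begin{equation}
D_t(k)=P^\perp+\frac{1-k/\mu}{1-k/\bar\mu}\,P,\qquad u=D_t(\infty),\qquad \sigma_1=u\sigma u^\dagger.\label{bdt}
\end{equation}
We have $P^\perp LP=(\mu-k)P^\perp\sigma P$, $PLP^\perp=(\bar\mu-k)P\sigma P^\perp$, and $i\dot P=\mu P^\perp FP-\bar\mu PFP^\perp$. Comparing off-diagonal blocks one finds
\begin{equation}
L_1D=DL,\qquad i\dot D=k(F_1D-DF),\qquad U_1(t,k)=D_tU(t,k)D_0^{-1},\label{cov}
\end{equation}
where $L_1$, $F_1$, $U_1$ belong to $\sigma_1$. By (\ref{lax}), $\sigma_1$ is a solution. The residues of (\ref{cov}) at $k=\bar\mu$ show that $\varphi$ is an eigenvector of $L_1(0,\bar\mu)$ and that $P(t)$ projects on $U_1(t,\bar\mu)\varphi$. So a BDT with parameter $\mu$ is undone by one with parameter $\bar\mu$. For a chain of BDTs, $D$ will denote the product of the factors. It satisfies (\ref{cov}) and
\begin{equation}
D(0)=1,\qquad D(\bar k)^\dagger=D(k)^{-1}.\label{unit}
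\end{equation}

To treat coinciding parameters on the same footing as distinct ones, we encode chains by subspaces, as is done for Blaschke-Potapov products and rational loops \cite{loops}. Fix the open upper or lower half-plane, and let $\Oo$ be the space of $\Hs$-valued functions holomorphic in it. A principal part is a finite sum of terms $v(k-\mu)^{-n}$, with $n\ge1$ and $\mu$ in this half-plane. Operator functions act on principal parts by multiplication modulo $\Oo$. A {\it datum\/} is a finite-dimensional space $\Nn$ of principal parts with coefficients in $\Dm$, invariant under $k$ and $L(0,k)$. We claim that each chain of $m$ BDTs with parameters in the half-plane has an $m$-dimensional datum such that
\begin{equation}
D_t^{-1}\Oo=U(t,k)(\Oo+\Nn),\label{latt}
\end{equation}
and that every datum arises in this way.

It suffices to consider $t=0$, because $U_1\Oo=\Oo$ in (\ref{cov}). For one BDT, $D^{-1}\Oo=\Oo+\C\varphi/(k-\mu)$. For $m$ of them, $D^{-1}\Oo$ thus contains $\Oo$ with codimension $m$. The principal parts have coefficients in $\Dm$, and $DL=L_1D$ gives invariance under $L$. Conversely, on a nonzero datum the commuting maps $k$ and $L$ have a common eigenvector. It has the form $\varphi/(k-\mu)$, with $\varphi$ an eigenvector of $L(0,\mu)$. The corresponding BDT maps $\Oo+\Nn$ onto $\Oo+\Nn_1$, where $\Nn_1$ is a datum for $\sigma_1$ of dimension $m-1$. Induction proves the claim.

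The chain can now be summed. Work in the lower half-plane, identify $\Nn$ with $\C^m$, and let $A$, $Z$ be the matrices of $k$, $L$. Let $-\Phi x$ be the sum of the residues of the element labeled by $x$. That element is then $\Phi(A-k)^{-1}x$. Invariance under $L$ is the relation (\ref{data}), and injectivity of the labeling means that $\Phi$ annihilates no eigenvector of $A$. Consequently
\[
X=\int_0^\infty e^{isA^\dagger}\Phi^\dagger\Phi\, e^{-isA}\,ds
\]
is positive definite. It is the unique solution of the second equation in (\ref{PhiX}).

The function $D^{-1}$ is rational and bounded at infinity, and all its poles lie in the lower half-plane. By (\ref{unit}) and (\ref{latt}), $D^{-1}=1+k\Phi(A-k)^{-1}Y$ for some $Y:\Hs\to\C^m$, and so $D=1+kY^\dagger(A^\dagger-k)^{-1}\Phi^\dagger$. Since
\[
(A^\dagger-k)^{-1}\Phi^\dagger\Phi(A-k)^{-1}=i(A^\dagger-k)^{-1}X-iX(A-k)^{-1},
\]
the principal part of $D\Phi(A-k)^{-1}$ is $(\Phi-iY^\dagger XA)(A-k)^{-1}$. It must vanish, whence
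\begin{equation}
D(k)=1-ik\,\Phi A^{-1}X^{-1}(A^\dagger-k)^{-1}\Phi^\dagger.\label{D}
\end{equation}
This transfer-function form is known from Sakhnovich's version of the Darboux transformation \cite{Sakh}, and such intertwiners of pencils occur in Liv\v sic's theory of vessels \cite{LKMV}.

If the seed is an equilibrium, then $U=e^{-itkF_*}$, and (\ref{latt}) gives the first equation in (\ref{PhiX}). The sum there is finite. Indeed, the nonzero $P_j\Phi_0$ are independent solutions of (\ref{data}), and the solutions form the kernel of an operator on $\Hs\otimes\C^m$ with compact resolvent. The terms linear in $k$ in $LD=DL_*$ give (\ref{main}). Thus (iii)$\Leftrightarrow$(iv).

For the asymptotics we pass to leading components, in the manner of \cite{BB}. The space $\hat\Nn=\bigoplus_jP_j\Nn$ is finite dimensional. It splits into pieces $\hat\Nn_{j\mu}$ according to the block and the position of the pole. The space $\Nn$ also splits according to the pole, being invariant under $k$. Define
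\begin{equation}
\Nn^\pm=\bigoplus_jP_j\big\{n\in\Nn:\ P_in=0\ \text{whenever}\ \pm(g_i-g_j)<0\big\}.\label{Npm}
\end{equation}
These are data of dimension $m$, invariant under all $P_j$ and hence under $U$. Lifting leading components back to $\Nn$, we can write $\Nn=(1+T)\Nn^+$, where $T$ maps $\Nn^+\cap\hat\Nn_{j\mu}$ into the sum of the $\hat\Nn_{i\mu}$ with $g_i>g_j$. Then
\[
U\Nn=(1+UTU^{-1})\Nn^+.
\]
On $\hat\Nn_{j\mu}$, $U$ acts as $e^{-it\mu g_j}$ times a polynomial in $t$. Each entry of $UTU^{-1}$ is therefore bounded by a polynomial times $e^{-t|\operatorname{Im}\mu|(g_i-g_j)}$. In the resulting basis of $U\Nn$, the objects $\Phi$, $A$, $X$ converge exponentially to those of $\Nn^+$ as $t\to+\infty$. The same argument applies to $\Nn^-$ and $t\to-\infty$.

Let $D_\pm$ be the operators (\ref{D}) built from $\Nn^\pm$. Since $D_t-1$ has rank at most $m$, we obtain, exponentially in trace norm and for real or infinite $k$,
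\begin{equation}
D_t(k)\to D_\pm(k),\qquad \sigma(t)\to\sigma_\pm=D_\pm(\infty)\sigma_*D_\pm(\infty)^\dagger.\label{limits}
\end{equation}
In a basis of $\Nn^\pm$ adapted to the blocks, $A$ and $X$ are block diagonal. So $D_\pm$ commute with all $P_j$, and $g(\sigma_\pm)=F_*$. This proves (iii)$\Rightarrow$(i) and the last assertion of (I).

We turn to (ii)$\Rightarrow$(iii). The unboundedness of $H$ is handled by two observations. Let $\tau$ be a density matrix, $k\notin\mathbb R$, and $Q$ the orthogonal projector on a $d$-dimensional subspace of $\Dm$ invariant under $H-k\tau$. Let $w_1,\dots,w_d$ be the eigenvalues on this subspace.

(O1) {\it The sum $\sum w_l=\Tr QH-k\Tr Q\tau$ determines both traces.} This is because they are real and $k$ is not.

(O2) {\it Along a sequence with $k\to\infty$, $d$ fixed, and $\Tr QH$ bounded, a subsequence of the $Q$ converges in norm. The range of the limit is invariant under $\tau$, and the eigenvalues of $\tau$ on it are the limits of $-w_l/k$.}

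To see (O2), choose orthonormal bases $e_l$ of the ranges. They have bounded energy, so a subsequence converges in norm by compactness of the resolvent. We have $(\tau-H/k)e_l=\sum_n\langle e_n|(\tau-H/k)e_l\rangle e_n$, with $\langle e_n|He_l\rangle$ bounded. Pairing this identity with a vector of $\Dm$ and taking the limit gives both assertions.

Assume (ii). By (\ref{lax}) it holds at every $t$. Fix $t$ and $j\ne0$, and let $\Sigma_j$ be the set of $k$ at which the restrictions of $L_*(k)$ to $V_j$ and $V_j^\perp$ share an eigenvalue. We proceed in four steps.

First, {\it $\Sigma_j$ has no accumulation point in $\C$, and its nonreal part is bounded.} At a nonreal point of $\Sigma_j$, unit eigenvectors in $V_j$ and $V_j^\perp$ for the common eigenvalue have equal energies by (O1). These energies are at most $\|H|_{V_j}\|$. If such points tended to infinity, (O2) would produce eigenvectors of $\sigma_*$ in $V_j$ and $V_j^\perp$ with the same eigenvalue. This is impossible, as $V_j$ is a spectral subspace of $\sigma_*$. Now $\Sigma_j$ is the set where $Y\mapsto L_*(k)Y-YL_*(k)$, acting on maps $V_j\to V_j^\perp$, is not invertible. This operator is $H\otimes1$ plus a bounded term affine in $k$, and we have just seen that it is invertible for some $k$. The analytic Fredholm theorem \cite{RS} gives the assertion.

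For $k\notin\Sigma_j$ let $\Pi_j(k)$ be the Riesz projector of $L(t,k)$ for the eigenvalues of $L_*(k)|_{V_j}$. By (ii) it is holomorphic and has rank $d_j$. Moreover,
\begin{equation}
\Pi_j(\bar k)=\Pi_j(k)^\dagger,\qquad \Pi_i\Pi_j=\delta_{ij}\Pi_j,\qquad \Pi_j|_t=U\,\Pi_j|_{t=0}\,U^{-1}.\label{Pi}
\end{equation}

Second, {\it $\Pi_j$ is rational and has no real poles, and $\Pi_j(\infty)$ is the projector $\Pi_j^\infty$ on $\ker(F(t)-g_j)$.} Near $k_0\in\Sigma_j$ consider the total Riesz projector of $L$ for all eigenvalues close to those of $L_*(k_0)|_{V_j}$. It has finite rank and is holomorphic as a map $\Hs\to\Dm$. On its range, $L$ is represented by a holomorphic matrix \cite{Kato}. By (ii), the characteristic polynomial of this matrix is $\chi_j\chi'$, where
\[
\chi_j(k,w)=\det\big(w-L_*(k)|_{V_j}\big)
\]
and $\chi'$ is coprime to $\chi_j$ for $k\ne k_0$. B\'ezout's identity expresses $\Pi_j$ on this range as a polynomial in $L$ with coefficients meromorphic in $k$. So $\Pi_j$ is meromorphic in $\C$ as a map $\Hs\to\Dm$, and its Laurent coefficients have finite rank. For real $k$ it is an orthogonal projector, which excludes real poles.

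For large nonreal $k$, let $Q(k)$ project orthogonally on the range of $\Pi_j(k)$. By (O1), $\Tr Q(k)H=\Tr P_jH$. By (O2), every limit point of $Q(k)$ projects on a $d_j$-dimensional $\sigma$-invariant subspace on which $g(\sigma)=g_j$. Since $\sigma$ and $\sigma_*$ have the same nonzero eigenvalues, $\Pi_j^\infty$ has rank $d_j$. Thus $Q(k)\to\Pi_j^\infty$. The range and kernel of $\Pi_j(k)$ are the ranges of $Q(k)$ and $1-Q(\bar k)$, so also $\Pi_j(k)\to\Pi_j^\infty$. By continuity this holds in real directions too. A meromorphic function with a limit at infinity is rational.

Third, {\it all but finitely many $\Pi_j$ are constant.} In case (a) there are only finitely many blocks, so assume (b). Let $\Hs_1$ be the sum of the blocks with $j\neq0$ on which $\sigma_*$ is scalar, and put $\Hs_0=\Hs_1^\perp$. Every nonscalar block with $j\ne0$ contains an eigenvalue of $\sigma_*$ larger than $\eta$, and all nonzero eigenvalues in $V_0$ exceed $\eta$. Hence $\Hs_0$ consists of finitely many blocks, and $B=\sigma_*|_{\Hs_0}$ has finite rank.

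On $\Hs_1$ the operators $\sigma_*$ and $H$ have a common eigenbasis, with eigenvalues $p_n>0$ and $E_n$. We may suppose it infinite. Then $E_n\to\infty$ and, the energy being finite, $p_nE_n\to0$. Eigenvalues $E_n-kp_n$ from different blocks cannot coincide at a nonreal $k$. It therefore suffices to show that, for large $n$, $w=E-kp$ with $(E,p)=(E_n,p_n)$ is not an eigenvalue of $H-kB$ on $\Hs_0$ at any nonreal $k$.

Suppose $(H-w)\phi=kB\phi$ with $\|\phi\|=1$. By (O1), $\langle\phi|H\phi\rangle=E$ and $\langle\phi|B\phi\rangle=p$. In particular $B\neq0$; let $b$ be its least nonzero eigenvalue. Let $\nu$ be the spectral measure of $H$ in the vector $\psi=B\phi/\sqrt p$, and put $r=|E-w|=|k|p$. From $\phi=k\sqrt p\,(H-w)^{-1}\psi$ we get
\begin{equation}
\int\frac{r^2\,d\nu(x)}{|x-w|^2}=p,\qquad \int\frac{(x-E)\,d\nu(x)}{|x-w|^2}=0.\label{mom}
\end{equation}
The vector $\psi$ is $B^{1/2}$ applied to a unit vector in the range of $B$. So $\nu$ has mass at least $b$, and its mass above $s$ is at most $\epsilon(s)=\Tr(1_{H>s}B)$. Finite energy gives $s\epsilon(s)\to0$. Fix $s_0$ with $\epsilon(s_0)\le b/2$, and take $n$ so large that $E>2s_0$ and $p<b/8$.

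The part of the first integral over $[0,s_0]$ gives $p\ge br^2/[2(E+r)^2]$, and hence $r<E$. The part of the second integral over $x<E$ then has modulus at least $(b/2)(E/2)/(2E)^2=b/(16E)$. For $x>E$ in the spectrum of $H$ we have
\[
x-E\le(x-E)^2/\delta\le2\big(|x-w|^2+r^2\big)/\delta .
\]
So the part over $x>E$ is at most $2(\epsilon(E)+p)/\delta$. The two parts cancel by (\ref{mom}), which forces
\begin{equation}
b\delta/32\le E_n\epsilon(E_n)+p_nE_n .
\end{equation}
The right side tends to zero, a contradiction for large $n$.

Fourth, {\it the poles can be removed by BDTs.} Work in the upper half-plane and put
\begin{equation}
\Lambda_t=\Oo+\sum_{j\ne0}\Pi_j\Oo .
\end{equation}
By (\ref{Pi}), $\Lambda_t$ is invariant under every $\Pi_j$, and $\Lambda_t=U\Lambda_0$. By the second and third steps, the principal parts of elements of $\Lambda_0$ form a finite-dimensional space $\Nn$ with coefficients in $\Dm$. By density, $\Nn$ is spanned by principal parts of $\Pi_jv$ with $v$ a polynomial with coefficients in $\Dm$. For such $v$ we have $L\Pi_jv=\Pi_jLv$, so $\Nn$ is a datum. Its chain produces a solution $\tilde\sigma=u\sigma u^\dagger$, and (\ref{latt}) reads $D_t\Lambda_t=\Oo$.

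The rational function $D_t\Pi_jD_t^{-1}$ now maps $\Oo$ into itself, so it has no poles in the upper half-plane. By (\ref{unit}) and (\ref{Pi}) it has none in the lower one. It is regular on the real axis and at infinity, and thus equals the constant $u\Pi_j^\infty u^\dagger$. It commutes with $H-k\tilde\sigma$, and hence with $H$. Therefore $g(\tilde\sigma)=\sum_jg_ju\Pi_j^\infty u^\dagger$ commutes with $H$ at every $t$, and $\tilde\sigma$ is a constant equilibrium. Reversing the chain gives (iii). The proof of (I) is complete.

In finite dimension one obtains a test on the initial state alone. {\it The limits exist if and only if, for each irreducible factor of $\det(z-\rho(0)+\lambda H)$ in $\C[\lambda,z]$, the function $g$ is constant on the roots $z$ of that factor at $\lambda=0$.} Necessity follows from (ii), since the determinant for $\sigma_*$ factors over the blocks. For sufficiency, group the factors by the value of $g$. The groups are coprime at $\lambda=1/k=0$, so their Riesz projectors are rational and equal $\Pi_j^\infty$ there. For real $k$ they are orthogonal projectors. The fourth step then applies unchanged.

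We can also say which incoming states scatter. By a {\it crossing\/} of an equilibrium we mean a nonreal $k$ at which the restrictions of its pencil to two different blocks share an eigenvalue.

\medskip
(II) {\it An admissible equilibrium $\sigma_-$ is the limit at $t\to-\infty$ of a nonconstant solution if and only if it has a crossing. In finite dimension, the initial values of all solutions with this limit form an injectively immersed copy of $\mathbb R^{2N}$. Here $2N$ is the number of nonreal zeros, with multiplicity, of the product of resultants $\prod_{i<j}\operatorname{Res}_w(\chi_i,\chi_j)$.}
\medskip

A solution with limit $\sigma_-$ has the same spectrum and diagonal as $\sigma_-$, and satisfies (ii) with $\sigma_*=\sigma_-$. Without crossings, the $\Pi_j$ have no poles and equal $\Pi_j^\infty$. Then $F(t)$ commutes with $H$, and the solution is constant.

Conversely, let blocks $V_i$, $V_j$ with $g_i>g_j$ share an eigenvalue $w$ at $k=\mu$. Taking adjoints if necessary, assume $\operatorname{Im}\mu<0$. Apply to $\sigma_-$ the BDT with parameter $\bar\mu$ and an eigenvector $\varphi\in V_i$ for $\bar w$. This gives an equilibrium $\sigma_*$ with the same blocks, changed only on $V_i$. The vector $\varphi$ is an eigenvector of $L_*(\mu)$. Its eigenvalue is $w$, because $\sigma_*$ and $\sigma_-$ have the same expectation in $\varphi$. Let $\varphi'\in V_j$ be an eigenvector for $w$, and apply to $\sigma_*$ the BDT defined by $\mu$ and $\varphi+\varphi'$. As $t\to-\infty$ the component $\varphi$ dominates, so the solution tends to $\sigma_-$. If it were constant, we would have $F=F_*$, and the terms linear in $k$ in the second equation (\ref{cov}) would give $\dot P=0$. This is false.

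In finite dimension, replace $g$ by a polynomial with the same values on the spectrum. Then (\ref{rot}) is a smooth flow on the unitary orbit of $\sigma_-$. A variation $\delta\sigma=[\sigma_-,Y]$, with $Y^\dagger=-Y$, gives $\delta F=[g(\sigma_-),Y]$. The diagonal blocks of $\delta\sigma$ do not move, while for $i<j$
\[
i\,\mathrm{ad}_{\sigma_-}\dot Y_{ij}=(g_i-g_j)\,\mathrm{ad}_HY_{ij}.
\]
On maps $V_j\to V_i$, $\mathrm{ad}_{\sigma_-}$ is invertible and $\det(\mathrm{ad}_H-k\,\mathrm{ad}_{\sigma_-})=\pm\operatorname{Res}_w(\chi_i,\chi_j)$. The exponents are $-i(g_i-g_j)k$, with $k$ a zero of this real polynomial. The unstable subspace thus has real dimension $2N$. By the strong unstable manifold theorem \cite{HPS}, the points converging exponentially to $\sigma_-$ as $t\to-\infty$ form an injectively immersed $\mathbb R^{2N}$. By (I), no point converges more slowly. This proves (II). For the three-level system of \cite{CDSW} the blocks have dimensions 2 and 1, and $N=1$.

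Let us return to linear equations with time-dependent Hamiltonians. Every solution (\ref{main}) defines a family
\begin{equation}
h_k(t)=aH+k\,g(\rho(t)),\qquad k\in\mathbb R .
\end{equation}
It differs from $aH+kF_*$ by a finite-rank pulse that decays exponentially as $t\to\pm\infty$. By (\ref{cov}), its propagator is $e^{-iaHt}D_t(k)e^{-itkF_*}D_0(k)^{-1}$. Since $D_\pm$ commute with $F_*$, (\ref{limits}) gives the scattering matrix relative to $aH+kF_*$,
\begin{equation}
S(k)=D_+(k)D_-(k)^{-1}.
\end{equation}
It is rational in the coupling $k$ and causes no transitions between blocks, whatever the value of $k$. By (I), this holds for {\it every\/} admissible SS solution.

The partner Hamiltonian $h=H\rho+\rho H$ of \cite{CDSW} is solved as well. Let $f(x)=x^2$, assume $H\sigma_*$ bounded, and put $h_*=H\sigma_*+\sigma_*H$. Inserting $D=u+u'/k+\cdots$ in (\ref{cov}) gives $[H,u]=\sigma u'-u'\sigma_*$ and $i\dot u=Fu'-u'F_*$. Hence
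\[
i\dot u=\sigma[H,u]+[H,u]\sigma_*-a[H,u]=(H\sigma+\sigma H-aH)u-u(h_*-aH).
\]
The propagator of $h(t)$ is therefore $e^{-iaHt}u(t)e^{-it(h_*-aH)}u(0)^\dagger$.

As an illustration we construct, for $f(x)=x^2$, normalized SS states of rank two that may involve infinitely many levels. Let $e$ be a unit eigenvector of $H$ with eigenvalue $E$. Take any unit vector $\phi\in\Dm$ orthogonal to $e$, with $\langle\phi|H\phi\rangle=E$ and $s=\|(H-E)\phi\|>0$. Then $e$, $\phi$, and $\xi=(H-E)\phi/s$ are orthonormal. Choose $0<p<q=1-p$ and $0<\theta<\pi$, and set
\[
r=s\sqrt{\frac p{q-p}},\qquad w=E+re^{i\theta},\qquad \mu=-\frac{re^{i\theta}}p,\qquad \psi=\frac{(H-w)\phi}{\sqrt{s^2+r^2}} .
\]
For $a=q$ the state $\sigma_*=q|\psi\rangle\langle\psi|+p|e\rangle\langle e|$ is an equilibrium, with $F_*=-p(q-p)|e\rangle\langle e|$. Using $r^2/(s^2+r^2)=p/q$ one checks that $L_*(\mu)e=we$ and $L_*(\mu)\phi=w\phi$. Formula (\ref{main}) with $m=1$ gives
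\begin{gather}
\sigma(t)=\sigma_*-2i\sqrt{p(q-p)}\,\sin\theta\;\frac{|\xi\rangle\langle\varphi(t)|-|\varphi(t)\rangle\langle\xi|}{1+|\alpha|^2e^{2\omega t\sin\theta}},\label{ex}\\
\varphi(t)=\phi+\alpha\exp(-i\omega e^{i\theta}t)\,e,\qquad \omega=s\sqrt{p(q-p)},\qquad \alpha\in\C\setminus\{0\}.\nonumber
\end{gather}
The limits are $\sigma_\pm=q|\psi_\pm\rangle\langle\psi_\pm|+p|e\rangle\langle e|$, where
\begin{equation}
\psi_+=\psi=\frac{H-w}{H-\bar w}\,\psi_- .
\end{equation}
Each level thus acquires its own phase shift. For the 1-D HO we may take $e$ to be any excited state and let $\phi$ have nonzero components on all the other levels. Every one of them is then coupled to $e$ by a coherence with a ``sech'' envelope.

The example exists whenever $H$ has three distinct eigenvalues, and this condition is sharp. With only two, $E_1$ and $E_2$, the diagonal blocks of $\sigma$ are constant, and $i\dot\sigma_{12}=(E_1-E_2)(\sigma_{11}\sigma_{12}+\sigma_{12}\sigma_{22}-a\sigma_{12})$. This evolution is unitary in the Hilbert-Schmidt norm, so it has a limit only if it is constant.

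For finite-level systems, completeness extends to asymptotic Hamiltonians other than $aH$. These occur, for example, when different blocks rotate at different rates.

\medskip
(III) {\it Let $d=\dim\Hs<\infty$, $G=G^\dagger$, and $[G,H]=0$. If $\rho$ solves (\ref{vne}) and $e^{iGt}\rho(t)e^{-iGt}$ has a limit at one end of the time axis, then $\rho$ is obtained by finitely many BDTs from a solution $e^{-i\tilde Gt}\tilde\rho(0)e^{i\tilde Gt}$ with $[\tilde G,H]=0$.}
\medskip

Take $a=0$. As before, the limit $\rho_*$ has a pencil $L_*$ isospectral to $L$, and $[H,f(\rho_*)]=[G,\rho_*]$. The latter relation says that $M(k)=kf(\rho_*)-G$ commutes with $L_*(k)$. For generic $k$ and each distinct eigenvalue $w$, let $m_w$ be the mean of the eigenvalues of $M$ on the generalized $w$-eigenspace of $L_*$. Put $K=\sum_wm_w\Pi_w$, where $\Pi_w$ are the Riesz projectors of $L(t,k)$. This function is algebraic and single valued, hence rational, and it evolves by conjugation with $U$.

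Since $|m_w|\le\|M(k)\|$, the Hermitian matrices $K(k)$, $k\in\mathbb R$, are locally bounded, and the characteristic polynomial of $K$ has coefficients polynomial in $k$. By the Cayley-Hamilton theorem, $\Lambda_t=\sum_{n=0}^{d-1}K^n\Oo$ is invariant under $K$. As in the fourth step, it defines a chain $\rho\to\tilde\rho$ for which $DKD^{-1}$ has no finite poles.

For real $k\to\infty$ we have $M/k-f(-L_*/k)\to0$, with $f$ extended continuously to $\mathbb R$. So $m_w/k-f(-w/k)\to0$ and $K/k\to f(\rho)$. It follows that $DKD^{-1}=kf(\tilde\rho)-\tilde G$, where $\tilde G=-K(0)$ does not depend on $t$, because $U(t,0)=1$. This pencil commutes with $H-k\tilde\rho$. Therefore $[\tilde G,H]=0$ and $i\dot{\tilde\rho}=[H,f(\tilde\rho)]=[\tilde G,\tilde\rho]$, which proves (III).

Several questions remain. In (III) we claim neither an exponential rate nor a limit at the other end. We have not treated continuous spectra, or states of infinite rank that violate (b), where the third step may fail and infinite chains may be needed. Within the admissible class the search for self-scattering is complete: a crossing is the only mechanism, and (\ref{main}) lists all the solutions.

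\end{document}
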